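\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\tow}{\mathrm{tow}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Clop}{\mathrm{Clop}}
\newcommand{\BA}{\mathrm{BA}}
\newcommand{\TOWER}{\textsc{Tower}}
\newcommand{\Sub}{\mathit{Sub}}
\newcommand{\High}{\mathit{High}}
\newcommand{\One}{\mathit{One}}
\newcommand{\Edge}{\mathit{Edge}}
\newcommand{\Dom}{\mathit{Dom}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\eq}[1]{[\![#1]\!]}

\begin{document}

\title{The Complexity of Boolean Algebras with a Distinguished Ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We determine the complexity of the first-order theory of Boolean algebras with
distinguished ideals, which Rabin proved decidable in 1969. Without ideals the
theory can be decided in exponential space. We show that a single ideal makes it
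non-elementary: it is \TOWER-complete, and the time needed for sentences of
length $n$ is a tower of twos of height $\Theta(n)$. The same holds for the
lattice of closed subsets of the Cantor space. This answers two questions of
Compton and Henson. We then classify all nontrivial finitely generated congruence
distributive varieties of finite signature. The theory of such a variety is
polynomial-time equivalent to that of Boolean algebras, \TOWER-complete, or
undecidable, according to an explicit algebraic criterion. For example, the
theory of rings satisfying $x^3=x$ is decidable in exponential space, while that
of rings satisfying $x^4=x$ is not elementary.
\end{abstract}

\section{Introduction}

This paper is about the cost of deciding first-order sentences in Boolean
algebras with distinguished ideals, and in the classes of algebras whose
decidability rests on them. These theories have been known to be decidable for
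about half a century. To our knowledge, it has remained open whether their
decision procedures can be made elementary, that is, bounded in time by a tower
of exponentials of fixed height.

Tarski \cite{tarski} proved that the theory of Boolean algebras is decidable.
Kozen \cite{kozen} showed that it is complete for alternating exponential time
with linearly many alternations, so in particular it lies in exponential space.
Adding a predicate for a subalgebra makes the theory undecidable \cite{rubin}.
Ideals behave better. After earlier work of Ershov \cite{ershov}, Rabin
\cite{rabin} proved decidability for any number of distinguished ideals, and also
for the lattice of closed subsets of the Cantor space. The complete theories of
Boolean algebras with ideals were later studied in detail by Touraille
\cite{touraille} and Pal'chunov \cite{palchunov}.

Rabin's procedure passes through S2S, the monadic theory of the binary tree, and
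is not elementary. This alone says little about the theories themselves, since
the same procedure also decides the theory of plain Boolean algebras. Compton and
Henson \cite[Sect.~10]{ch} ask, among their open problems, for the complexity of
the theory of Boolean algebras with several distinguished ideals and for that of
the lattice of closed subsets of the Cantor space. The best lower bound that we
know of for either is the exponential one inherited from Boolean algebras.

The question also matters in universal algebra. Comer \cite{comer} proved that
the rings satisfying $x^m=x$ have a decidable theory, and Burris and Werner
\cite{bw} extended this to every finitely generated discriminator variety, by way
of Rabin's theorem. Burris and McKenzie \cite{bm} proved a converse, by which
these are the only decidable ones among the finitely generated congruence
distributive varieties. See \cite{mv} for the general structure theory of
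decidable varieties. These results separate the decidable from the undecidable,
but do not say how hard the decidable cases are.

\textit{\textbf{Our contribution}}
We show that Rabin's upper bound is optimal up to a constant factor in the height
of the tower. This holds already for one ideal, and also for the lattice of
closed sets (Corollary~\ref{cor:main}). The lower bound is unconditional, and it
passes to every class of structures in which our algebras can be defined with
parameters (Theorem~\ref{thm:lower}).

The proof names a tower of objects by nested sets of small depth, and compares
two names with a short recursive formula. This is a known technique, used for
trees in \cite{ch,fg} and for modal formulas in \cite{alm}. We realize a set as a
point of a Stone space at which points realizing its members accumulate. Spaces
of this kind are familiar from \cite{pierce,fz}, and the use of atoms and
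atomless elements to define new ideals is standard \cite{touraille,palchunov}.

The difficulty is that a Boolean algebra cannot refer to points. A quantifier
cuts a clopen set in two, which detects whether two kinds of points accumulate at
a common point. The direct way to test this for a large collection of kinds needs
as many pieces as there are kinds, and we cannot afford that. We therefore use a
cut only to detect that \emph{some} point of the next level is present. We then
recover the name of such a point as a \emph{minimal} set of names seen in a
clopen set that passes this test. This works when the names on each level form an
antichain, and antichains are large enough to gain one exponential per level.

We then determine which finitely generated discriminator varieties inherit the
lower bound. If some simple member has a proper subalgebra with at least two
elements, the theory is \TOWER-complete. Otherwise it is polynomial-time
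equivalent to the theory of Boolean algebras. Together with \cite{bm}, this gives
a trichotomy for finitely generated congruence distributive varieties
(Theorem~\ref{thm:tri}).

\textit{\textbf{Notation}}
Let $\tow(0)=1$ and $\tow(k+1)=2^{\tow(k)}$. The class \TOWER\ consists of the
problems decidable in time $\tow(e(n))$ for some elementary function $e$, and
hardness refers to elementary many-one reductions \cite{schmitz}. Formulas are
words over a finite alphabet, and $\leftrightarrow$ is an abbreviation. All
signatures are finite, and $\Th(\KK)$ is the set of sentences true in every
member of $\KK$.

We view a Boolean algebra as a partial order $\le$ with at least two elements.
Inside formulas, $0$, $\cup$, $\cap$ and $\setminus$ abbreviate their definitions
from $\le$. The class of Boolean algebras is $\BA$, and $\BA_k$ is the class of
Boolean algebras with $k$ unary predicates that name ideals. A Stone space is a
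compact zero-dimensional Hausdorff space $X$, and $\Clop(X)$ is its algebra of
clopen sets. The ideals of $\Clop(X)$ are the sets
$I_F=\{a : a\cap F=\emptyset\}$ with $F\subseteq X$ closed. Finally, $\CC$ is the
lattice of closed subsets of the Cantor space $2^\omega$.

\section{Distinguished Ideals}\label{sec:ideals}

In this section we first recall the upper bound, in the form needed later, and
then prove that it cannot be improved.

\begin{theorem}[\cite{rabin}]\label{thm:upper}
The theories $\Th(\CC)$ and $\Th(\BA_k)$, for any fixed $k$, are decidable in
time $\tow(O(n))$.
\end{theorem}

\begin{proof}
The automata-based decision procedure for S2S spends a bounded number of
exponentials on each connective and quantifier. It therefore runs in time
$\tow(O(n))$, even if $n$ counts each variable as one symbol. Closed subsets of
$2^\omega$ correspond to leafless subtrees of the binary tree, and this
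correspondence preserves inclusion. This gives the bound for $\CC$.

By the L\"owenheim--Skolem theorem it suffices to consider countable members of
$\BA_k$. Up to isomorphism these are the structures
$(\Clop(X),\subseteq,I_{F_1},\dots,I_{F_k})$ with $X\ne\emptyset$ closed in
$2^\omega$ and each $F_i$ closed in $X$. A closed set $a\subseteq X$ is clopen in
$X$ iff it has a closed complement in $X$. So these structures are uniformly
definable in $\CC$ from the parameters $X,F_1,\dots,F_k$, which we quantify
universally. \qed
\end{proof}

We now construct the algebras used in the lower bound.

\begin{definition}
A \emph{label system} is a sequence $\Lambda=(\Lambda_0,\dots,\Lambda_h)$ in
which $\Lambda_0=\{1,2,3,4\}$, and each $\Lambda_{k+1}$ is a nonempty antichain
of subsets of $\Lambda_k$, all of size at least two. The members of $\Lambda_k$
are the \emph{labels of level $k$}. Labels of different levels are regarded as
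distinct.
\end{definition}

To each label $\lambda$ we assign a metrizable Stone space $X_\lambda$ with
labelled points.

\begin{itemize}
\item $X_1$ and $X_2$ are single points, and $X_3$ and $X_4$ are Cantor spaces.
Every point of $X_i$ has label $i$.

\item For $\lambda\in\Lambda_{k+1}$, take the disjoint sum of countably
infinitely many copies of $X_\mu$ for each $\mu\in\lambda$. The space $X_\lambda$
is the one-point compactification of this sum. The new point has label $\lambda$,
and the other points keep their labels.
\end{itemize}

Let $X$ be the disjoint sum of the finitely many spaces $X_\lambda$, over the
labels of all levels. The level of a point is the level of its label. Let $F$ be
the set of points whose label is neither $1$ nor $3$. All copies of spaces
$X_\lambda$ used in the construction are clopen in $X$, so $F$ is closed. We put
\[
B_\Lambda=(\Clop(X),\subseteq,I_F).
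\]
For a clopen set $a$, let $T_k(a)\subseteq\Lambda_k$ be the set of labels of
level $k$ that occur in $a$. Note that $T_k(a\cup b)=T_k(a)\cup T_k(b)$.

\begin{lemma}\label{lem:space}
Let $a$ be a clopen set containing a point $x$ with label $\lambda\in\Lambda_k$.
\begin{enumerate}
\item[(i)] There is a clopen set $c$ with $x\in c\subseteq a$ that has no point
of level above $k$ and satisfies $T_k(c)=\{\lambda\}$. If $k\ge1$, it also
satisfies $T_{k-1}(c)=\lambda$.
\item[(ii)] If $k\ge 1$, then $\lambda\subseteq T_{k-1}(a)$. Moreover
$T_j(a)\neq\emptyset$ for all $j\le k$.
\end{enumerate}
Furthermore, for each $k\le h$, every subset of $\Lambda_k$ equals $T_k(s)$ for
some clopen set $s$.
\end{lemma}

\begin{proof}
The point $x$ lies in a clopen copy $Y$ of $X_\lambda$. Take $c=a\cap Y$. The
points of $Y$ have level at most $k$, and those of level $k$ have label
$\lambda$. If $k\ge1$, those of level $k-1$ have labels in $\lambda$. In that
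case $x$ is the point at infinity of $Y$, so $a$ contains all but finitely many
of the copies from which $Y$ was built. Hence every $\mu\in\lambda$ occurs in
$c$. This proves (i), and (ii) follows by induction on $k$. For the last claim,
take the union of the summands $X_\lambda$ of $X$ with $\lambda$ in the given
subset. \qed
\end{proof}

Next we define formulas that compare the sets $T_k(a)$. They do not depend on
$\Lambda$. We call an element \emph{atomless} if it is nonzero and has no atom
below it.

\begin{itemize}
\item The four labels of level $0$ are recognized by
\begin{align*}
\beta_1(a)&\equiv\exists b\le a\,(b\text{ is an atom}\land I(b)),\\
\beta_2(a)&\equiv\exists b\le a\,(b\text{ is an atom}\land\neg I(b)),\\
\beta_3(a)&\equiv\exists b\le a\,(b\text{ is atomless}\land I(b)),\\
\beta_4(a)&\equiv\exists b\le a\,(b\text{ is atomless}\land
\forall c\le b\,(I(c)\to c=0)).
\end{align*}
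We set $\Sub_0(a,b)\equiv\bigwedge_{i=1}^4(\beta_i(a)\to\beta_i(b))$.

\item To detect points of level $k+1$, we say that some way of dividing the
labels of level $k$ cannot be realized by a cut:
\[
\High_k(a)\equiv\exists s\,\exists t\,\bigl(\Sub_k(a,s\cup t)\land
\neg\exists b\le a\,(\Sub_k(b,s)\land\Sub_k(a\setminus b,t))\bigr).
\]

\item To compare labels of level $k+1$, we set
\[
\Sub_{k+1}(a,b)\equiv\forall c\le a\,\bigl(\High_k(c)\to
\exists d\le b\,(\High_k(d)\land\Sub_k(d,c))\bigr).
\]
\end{itemize}

\begin{lemma}\label{lem:sub}
The following hold in $B_\Lambda$. For $k\le h$, $\Sub_k(a,b)$ is true iff
$T_k(a)\subseteq T_k(b)$. For $k<h$, $\High_k(a)$ is true iff
$T_{k+1}(a)\ne\emptyset$.
\end{lemma}

\begin{proof}
We first check that $\beta_i(a)$ holds iff $i\in T_0(a)$. The atoms are the
singletons of isolated points, and the isolated points are those with label $1$
or $2$. This settles $i=1,2$. If $a$ contains a point with label $i\in\{3,4\}$,
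then the intersection of $a$ with the copy of $X_i$ containing that point
witnesses $\beta_i(a)$. Conversely, let $b\le a$ be atomless. By
Lemma~\ref{lem:space}(ii) it contains a point of level $0$, whose label must be
$3$ or $4$. If $b\in I_F$, the label is $3$. If no nonempty clopen subset of $b$
is in $I_F$, the label is $4$, because every copy of $X_3$ is in $I_F$. So the
claim holds for $\Sub_0$.

Now let $k<h$ and assume the claim for $\Sub_k$. We prove it for $\High_k$.
Suppose that $a$ contains a point $x$ with label $\lambda\in\Lambda_{k+1}$.
Choose $\mu\in\lambda$, and choose $s,t$ with $T_k(s)=\{\mu\}$ and
$T_k(t)=\Lambda_k\setminus\{\mu\}$. Then $\Sub_k(a,s\cup t)$ holds. For any
$b\le a$, one of $b$ and $a\setminus b$ contains $x$, and so contains every label
in $\lambda$. But $\lambda\not\subseteq T_k(s)$ since $|\lambda|\ge2$, and
$\lambda\not\subseteq T_k(t)$ since $\mu\in\lambda$. Hence $\High_k(a)$ holds.

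Suppose instead that $T_{k+1}(a)=\emptyset$. By Lemma~\ref{lem:space}(ii), $a$
has no point of level above $k$. By Lemma~\ref{lem:space}(i) and compactness, $a$
can be partitioned into finitely many clopen pieces $c$ with $|T_k(c)|\le1$.
Given $s,t$ with $T_k(a)\subseteq T_k(s)\cup T_k(t)$, let $b$ be the union of the
pieces with $T_k(c)\subseteq T_k(s)$. Every other piece has
$T_k(c)\subseteq T_k(t)$. Hence $\High_k(a)$ fails.

It remains to treat $\Sub_{k+1}$. Suppose $T_{k+1}(a)\subseteq T_{k+1}(b)$, and
let $c\le a$ satisfy $\High_k$. Take $\lambda\in T_{k+1}(c)$. Then
$\lambda\subseteq T_k(c)$, and $\lambda$ occurs in $b$.
Lemma~\ref{lem:space}(i) gives $d\le b$ with $T_{k+1}(d)=\{\lambda\}$ and
$T_k(d)=\lambda$. This $d$ is as required.

Conversely, suppose $\Sub_{k+1}(a,b)$ holds, and let $\lambda\in T_{k+1}(a)$.
Choose $c\le a$ with $T_{k+1}(c)=\{\lambda\}$ and $T_k(c)=\lambda$. We obtain
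$d\le b$ that contains some label $\lambda'\in\Lambda_{k+1}$ and satisfies
$T_k(d)\subseteq T_k(c)$. Then $\lambda'\subseteq T_k(d)\subseteq\lambda$. Since
$\Lambda_{k+1}$ is an antichain, $\lambda'=\lambda$, and so
$\lambda\in T_{k+1}(b)$. \qed
\end{proof}

As written, $\Sub_k$ has length exponential in $k$. We shorten it by the usual
abbreviation method \cite{fr,ch}, whose proof we include. We write
$\Phi[\alpha]$ for the result of substituting the formula $\alpha(x,y)$ for an
auxiliary binary relation symbol $R$ in $\Phi$.

\begin{lemma}\label{lem:short}
Fix formulas $\alpha_0(x,y)$ and $\Psi(x,y)$ in a relational signature, where
$\Psi$ may also use $R$, and let $\alpha_{k+1}=\Psi[\alpha_k]$. Given $\Phi$ and
$k$, one can compute in time polynomial in $|\Phi|+k$ a formula of length
$O(k)+|\Phi|^{O(1)}$ that is equivalent to $\Phi[\alpha_k]$ in all structures
with at least two elements.
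\end{lemma}

\begin{proof}
Let $R^*(x,y,u,v)$ stand for $R(x,y)\leftrightarrow u=v$. We first rewrite any
formula $\Phi$ so that $R$ is used only through one occurrence of
$R^*(x,y,u,v)$. By renaming bound variables, and copying free ones into fresh
variables, we may assume that none of $x,y,u,v$ is an argument of $R$. Put $\Phi$
in prenex form $Q\bar z\,\theta$, and let $R(x_i,y_i)$, $1\le i\le m$, be the
occurrences of $R$. Let $\theta'$ be $\theta$ with the $i$-th occurrence replaced
by $u_i=v_i$, for fresh variables $u_i,v_i$. Define $\Phi'$ as
\[
Q\bar z\,\exists\bar u\,\bar v\,\Bigl(\theta'\land\forall x\,y\,u\,v\,
\bigl(\textstyle\bigvee_i(x,y,u,v)=(x_i,y_i,u_i,v_i)\to R^*(x,y,u,v)\bigr)\Bigr).
\]
The second conjunct says that $u_i=v_i$ has the truth value of $R(x_i,y_i)$ for
every $i$. Such $\bar u,\bar v$ exist when there are two elements. So $\Phi'$ is
equivalent to $\Phi$, and it is computable in polynomial time.

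Apply this rewriting to the fixed formula $\Psi(x,y)\leftrightarrow u=v$, and
call the result $\Psi^*$. Let $\alpha_0^*$ be $\alpha_0(x,y)\leftrightarrow u=v$,
and obtain $\alpha_{k+1}^*$ by inserting $\alpha_k^*$ for the single occurrence
of $R^*$ in $\Psi^*$. No renaming is needed, so $\alpha_k^*$ has length $O(k)$.
By induction it is equivalent to $\alpha_k(x,y)\leftrightarrow u=v$. Finally,
insert $\alpha_k^*$ into $\Phi'$. \qed
\end{proof}

We can now encode arbitrary structures of tower size.

\begin{lemma}\label{lem:encode}
Let $\psi$ be an equality-free sentence in a fixed signature of binary relation
symbols, and let $k\ge0$. In time polynomial in $|\psi|+k$ one can compute a
sentence $\psi_k$ in the signature $\{\le,I\}$, of length
$O(k)+|\psi|^{O(1)}$, such that:
\begin{enumerate}
\item[(a)] if $\psi$ has a model with at most $\tow(k)$ elements, then $\psi_k$
holds in some $B_\Lambda$;
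\item[(b)] if $\psi$ has no model, then $\psi_k$ has no model of any kind.
\end{enumerate}
\end{lemma}

\begin{proof}
Take variables $d$, $e$, and $r_P$ for each relation symbol $P$. Define
\begin{align*}
\One(x)&\equiv\neg\Sub_k(x,0)\land\forall y\,
\bigl(\Sub_k(y,x)\to\Sub_k(y,0)\lor\Sub_k(x,y)\bigr),\\
\Edge(r,x,y)&\equiv\One(x)\land\One(y)\land
\exists c\le r\,\bigl(\High_k(c)\land\Sub_k(c,x\cup y)\bigr),\\
\Dom(x)&\equiv\One(x)\land\Sub_k(x,d),\\
\hat P(x,y)&\equiv\exists z\,\bigl(\Edge(e,y,z)\land\Edge(r_P,x,z)\bigr).
\end{align*}
Obtain $\hat\psi$ from $\psi$ by relativizing all quantifiers to $\Dom$ and
replacing each $P$ by $\hat P$. The sentence
$\exists d\,e\,\bar r\,(\exists x\,\Dom(x)\land\hat\psi)$ has the form
$\Phi[\Sub_k]$, with $\Phi$ independent of $k$ and of length $O(|\psi|)$. Shorten
it by Lemma~\ref{lem:short}, and add a conjunct saying that there are at least
two elements. This is $\psi_k$. In any model of $\psi_k$, the formulas $\Dom$ and
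$\hat P$ define a model of $\psi$. This proves (b).

For (a), let $\Lambda_{j+1}$ consist of the subsets of $\Lambda_j$ of size
$|\Lambda_j|/2$ for $j<k$, and let $\Lambda_{k+1}$ consist of the two-element
subsets of $\Lambda_k$. For $j\le k$, the number $|\Lambda_j|$ is even and at
least $2\,\tow(j)+2$. This is true for $j=0$. If $j<k$ and $|\Lambda_j|=2m$ with
$m\ge\tow(j)+1\ge 2$, then $|\Lambda_{j+1}|=\binom{2m}{m}$ is even and at least
$2^m+2\ge2\,\tow(j+1)+2$.

By Lemmas~\ref{lem:space} and~\ref{lem:sub}, $\One(x)$ holds in $B_\Lambda$ iff
$|T_k(x)|=1$. Suppose $T_k(x)=\{\lambda\}$ and $T_k(y)=\{\mu\}$. We claim that
$\Edge(r,x,y)$ holds iff $\{\lambda,\mu\}\in T_{k+1}(r)$. A witness $c$ contains
a label of level $k+1$, which is a two-element subset of
$T_k(c)\subseteq\{\lambda,\mu\}$. Conversely, Lemma~\ref{lem:space}(i) supplies a
witness.

Let $M$ be a model of $\psi$ on $\{1,\dots,m\}$, with $m\le\tow(k)$. Choose $2m$
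distinct labels $\lambda_1,\dots,\lambda_m,\mu_1,\dots,\mu_m$ of level $k$, and
choose $d,e,r_P$ with
\begin{gather*}
T_k(d)=\{\lambda_1,\dots,\lambda_m\},\qquad
T_{k+1}(e)=\{\{\lambda_i,\mu_i\}:1\le i\le m\},\\
T_{k+1}(r_P)=\{\{\lambda_i,\mu_j\}:(i,j)\in P^M\}.
\end{gather*}
Map each $x$ satisfying $\Dom$ to the index $i$ with $T_k(x)=\{\lambda_i\}$. This
map is onto $M$. If $x$ and $y$ are mapped to $i$ and $j$, then $\Edge(e,y,z)$
holds iff $T_k(z)=\{\mu_j\}$, and so $\hat P(x,y)$ holds iff $(i,j)\in P^M$. As
$\psi$ is equality-free, $\hat\psi$ is true. \qed
\end{proof}

\begin{theorem}\label{thm:lower}
Let $\KK$ be a class of structures. Suppose that three fixed formulas with
parameters, for the universe, the order and the ideal, define a copy of every
$B_\Lambda$ in some member of $\KK$. Then $\Th(\KK)$ is \TOWER-hard, and for some
$c>0$ it cannot be decided in time $O(\tow(\lfloor cn\rfloor))$.
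\end{theorem}

\begin{proof}
We use the classical description of computations by first-order sentences (see
\cite[Ch.~2]{bgg}). Let $M$ be a deterministic one-tape Turing machine that halts
on every input. For an input $w$ of length $m$ one can compute in polynomial time
an equality-free sentence $\psi^w$ of length $O(m^2)$, in a signature of binary
relation symbols depending only on $M$, with two properties. If $M$ rejects $w$,
then $\psi^w$ has no model. If $M$ accepts $w$ in $t$ steps, then $\psi^w$ has a
model of size $O(t+m)$.

For completeness, the signature has a successor relation, a relation marking the
initially blank part of the tape, and a relation $C_\gamma(i,j)$ for each
possible entry $\gamma$ in row $i$ and column $j$ of the computation table. The
sentence says that every element has a successor, that some row holds the initial
configuration, that entries propagate along successors by the transition rule,
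and that no entry contains the rejecting state. Following successors in any model
reproduces the computation. An accepting table, truncated after $O(t+m)$ rows and
columns and with the last index as its own successor, is a model.

Apply Lemma~\ref{lem:encode} to $\psi^w$ and $k$. Translate the result through
the three given formulas, require the defined universe to be nonempty, and
quantify the parameters existentially. This gives a sentence $\chi_{w,k}$ in the
signature of $\KK$, of length $O(k+m^r)$ for an absolute constant $r$. If $M$
rejects $w$, then $\chi_{w,k}$ has no model. If $M$ accepts $w$ and $\tow(k)$ is
at least the size of the model above, then $\chi_{w,k}$ holds in a member of
$\KK$. For such $k$,
\[
M\text{ rejects }w\iff\neg\chi_{w,k}\in\Th(\KK).
\]

If $M$ runs in time $\tow(e(m))$ with $e$ elementary and $e(m)\ge m$, we may take
$k=e(m)+O(1)$. Since \TOWER\ is closed under complement, $\Th(\KK)$ is
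\TOWER-hard.

For the time bound, put $k=m^{r+1}$. By the time hierarchy theorem, some machine
$M$ running in time $O(\tow(k-1))$ decides a language that cannot be decided in
time $O(\tow(\lceil k/2\rceil))$. For all large $m$ the equivalence above
applies, and $|\neg\chi_{w,k}|\le Ck$ for a constant $C$. An algorithm for
$\Th(\KK)$ with $c=1/(2C)$ would decide that language in time
$O(\tow(\lceil k/2\rceil))$, a contradiction. \qed
\end{proof}

\begin{corollary}\label{cor:main}
The theories $\Th(\BA_k)$, for each $k\ge1$, and $\Th(\CC)$ are \TOWER-complete.
They are decidable in time $\tow(O(n))$ and, for some $c>0$, not in time
$O(\tow(\lfloor cn\rfloor))$.
\end{corollary}

\begin{proof}
The upper bounds are Theorem~\ref{thm:upper}. Each $B_\Lambda$ is a reduct of a
member of $\BA_k$. Its space $X$ is a metrizable Stone space, so it is
homeomorphic to a closed subset of $2^\omega$. Hence $B_\Lambda$ is definable in
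$\CC$ from the parameters $X$ and $F$, as in the proof of
Theorem~\ref{thm:upper}. Now apply Theorem~\ref{thm:lower}. \qed
\end{proof}

\section{Discriminator Varieties}\label{sec:disc}

In this section we carry both bounds over to varieties. A variety is
\emph{finitely generated} if it is generated by one finite algebra. Simple
algebras are understood to have at least two elements.

\begin{definition}
A variety is a \emph{discriminator variety} if it has a term $\tau(x,y,z)$ that,
in every subdirectly irreducible member, takes the value $z$ when $x=y$ and the
value $x$ otherwise. A finite simple algebra is \emph{strictly simple} if none of
its proper subalgebras has more than one element.
\end{definition}

Let $\VV$ be a nontrivial finitely generated discriminator variety. We need two
standard facts: a consequence of J\'onsson's lemma, and the representation
theorem of Bulman-Fleming, Keimel and Werner (see \cite[Ch.~IV, \S6 and
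\S9]{bs}).

\begin{itemize}
\item Up to isomorphism $\VV$ has finitely many simple members, and they are
finite.

\item Every $A\in\VV$ is isomorphic to a \emph{Boolean product} of algebras
$A_x\in\VV$ that are simple or trivial, called its \emph{stalks}. This means a
subdirect product over a Stone space $X$ with two properties. First, the sets
$\eq{f=g}=\{x:f(x)=g(x)\}$ are clopen for $f,g\in A$. Second, elements can be
\emph{patched}: for $f,g\in A$ and clopen $a$, the function equal to $f$ on $a$
and to $g$ elsewhere is in $A$.
\end{itemize}

We may replace $X$ by its image under the continuous map to $2^{A\times A}$ that
sends $x$ to the kernel of the $x$-th projection. Both properties are preserved.
We can therefore assume that at most one stalk is trivial and, if $A$ is
countable, that $X$ is a closed subset of $2^\omega$.

The next theorem is the decidability result of Burris and Werner \cite{bw}. We
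prove it in order to bound the running time.

\begin{theorem}\label{thm:discupper}
$\Th(\VV)$ is decidable in time $\tow(O(n))$.
\end{theorem}

\begin{proof}
Let $N$ bound the size of the simple members, and let $\QQ$ be the finite set of
algebras in $\VV$ whose universe is $\{1,\dots,m\}$ for some $m\le N$. A
\emph{chart} consists of a nonempty closed set $X\subseteq2^\omega$ and a map
$x\mapsto Q_x$ from $X$ to $\QQ$, such that for each $Q\in\QQ$ the set
$U_Q=\{x:Q\text{ is a subalgebra of }Q_x\}$ is open in $X$. Here subalgebra is
meant literally, not up to isomorphism. The \emph{algebra of the chart} consists
of the continuous maps $g\colon X\to\{1,\dots,N\}$ with $g(x)\in Q_x$ for all
$x$. Since $Q_x$ is a subalgebra of $Q_y$ for all $y$ near $x$, this set is
closed under the pointwise operations. So it belongs to $\VV$.

Conversely, let $A=\{f_0,f_1,\dots\}\in\VV$ be countable, represented as above.
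For each $x$, number the elements of $A_x$ by $1,2,\dots$ in the order of their
first appearance in $f_0(x),f_1(x),\dots$. This gives an isomorphism $\iota_x$
from $A_x$ to some $Q_x\in\QQ$. The value $\iota_x(f_i(x))$ depends only on the
equalities among $f_0(x),\dots,f_i(x)$, so it is continuous in $x$. Take finitely
many elements of $A$ whose values at $x$ exhaust $A_x$. Their numbers, and the
finitely many equations giving the operation tables of $A_x$, persist in a
neighbourhood of $x$. So $Q_x$ is a subalgebra of $Q_y$ for $y$ near $x$, and we
have a chart. The maps $\iota_x$ embed $A$ in the algebra of this chart. Every
$g$ in that algebra agrees near each point with the image of some $f_i$. By
compactness and patching, the embedding is onto.

A chart is described in $\CC$ by the closed sets $X$ and $X\setminus U_Q$ for
$Q\in\QQ$. Points are the atoms of $\CC$. A tuple of closed sets describes a
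chart iff, at every point $x\in X$, the set $\{Q:x\in U_Q\}$ is the set of all
subalgebras in $\QQ$ of some member of $\QQ$. This is a first-order condition. An
element $g$ is described by the closed sets $g^{-1}(1),\dots,g^{-1}(N)$, and the
operations are defined point by point. Quantifying universally over charts
reduces $\Th(\VV)$ to $\Th(\CC)$, and multiplies the number of symbols by a
constant. Now use Theorem~\ref{thm:upper}. \qed
\end{proof}

For the lower bounds we use the usual way of defining clopen sets inside a
Boolean product. Evaluating $\tau$ in each stalk shows that
\[
\eq{f=g}\subseteq\eq{f'=g'}\iff\tau(f,g,f')=\tau(f,g,g'),
\]
so such inclusions may be used in formulas.

\begin{lemma}\label{lem:clopen}
Let $A\in\VV$ be a Boolean product of simple or trivial algebras, and let
$p,q\in A$. Order the set $D=\{f\in A:\tau(f,p,q)=q\}$ by putting $f\preceq g$
iff $\eq{g=p}\subseteq\eq{f=p}$. Then $f\mapsto\eq{f\ne p}$ is an isomorphism
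from $(D,\preceq)$ to the algebra of clopen subsets of $\eq{p\neq q}$.
\end{lemma}

\begin{proof}
We have $f\in D$ iff $f(x)\in\{p(x),q(x)\}$ for all $x$. Such an $f$ is
determined by $\eq{f\ne p}\subseteq\eq{p\ne q}$, and every clopen subset of
$\eq{p\ne q}$ arises by patching $p$ and $q$. The order $\preceq$ corresponds to
inclusion by definition. \qed
\end{proof}

\begin{theorem}\label{thm:disclower}
If some simple member of $\VV$ is not strictly simple, then $\Th(\VV)$ is
\TOWER-complete, and for some $c>0$ it cannot be decided in time
$O(\tow(\lfloor cn\rfloor))$.
\end{theorem}

\begin{proof}
Let $S\in\VV$ be simple, with a proper subalgebra $S_0=\{c_1,\dots,c_m\}$, where
$m\ge2$. Given $\Lambda$, take $X$ and $F$ as in Section~\ref{sec:ideals}, and
let $A$ be the algebra of continuous maps $f\colon X\to S$ with
$f(F)\subseteq S_0$. It is a subalgebra of $S^X$, so it lies in $\VV$. It is a
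Boolean product with stalk $S_0$ on $F$ and stalk $S$ elsewhere. Both stalks are
simple, because $\tau$ is the discriminator on them.

Use the constant maps $c_1,\dots,c_m$ as parameters, with $p=c_1$ and $q=c_2$.
Lemma~\ref{lem:clopen} defines a copy $D$ of $\Clop(X)$. For $f\in D$, the
formula
\[
\exists g\,\bigwedge_{i=1}^m\ \eq{g=c_i}\subseteq\eq{f=p}
\]
says that some $g\in A$ avoids $S_0$ throughout $\eq{f\ne p}$. This happens iff
$\eq{f\ne p}$ is disjoint from $F$. We have thus defined $B_\Lambda$, and
Theorems~\ref{thm:lower} and~\ref{thm:discupper} apply. \qed
\end{proof}

\section{Strictly Simple Stalks}\label{sec:strict}

In this section we show that in the remaining case the theory is exactly as hard
as that of Boolean algebras. The stalks are now locally constant, except at the
one point where the stalk may be trivial. Removing that point can leave a space
that is not compact, so we have to deal with Boolean algebras without a top.

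A \emph{generalized Boolean algebra} is a relatively complemented distributive
lattice with $0$. These are, up to isomorphism, the lattices $K(Y)$ of compact
open subsets of locally compact zero-dimensional Hausdorff spaces $Y$, which may
be empty.

Fix one representative of each isomorphism class of simple members of $\VV$. For
a representative $S$, an element $e\in S$ and a space $Y$ as above, let $S[Y,e]$
be the set of locally constant maps $Y\to S$ that equal $e$ outside a compact
set. Call a family of spaces $Y_{S,e}$, indexed by the finitely many pairs
$(S,e)$, \emph{admissible} if $Y_{S,e}$ is compact whenever $\{e\}$ is not a
subalgebra of $S$. For an admissible family, each $S[Y_{S,e},e]$ is a subalgebra
of a power of $S$, so their product lies in $\VV$. The following converse is a
representation theorem of the kind that goes back to Arens and Kaplansky
\cite{ak}; see also \cite{bw}.

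\begin{lemma}\label{lem:rep}
If all simple members of $\VV$ are strictly simple, then every countable
$A\in\VV$ is isomorphic to $\prod_{S,e}S[Y_{S,e},e]$ for some admissible family.
\end{lemma}

\begin{proof}
Represent $A$ as a Boolean product over $X\subseteq2^\omega$, and let $Y$ be the
open set of points with a nontrivial stalk. For $y\in Y$, let $S$ be the
representative of $A_y$. Choose $f_s\in A$, for $s\in S$, so that
$s\mapsto f_s(y)$ is an isomorphism onto $A_y$. For all $z$ in some clopen
neighbourhood of $y$, the map $s\mapsto f_s(z)$ is still an embedding. It is
onto, because $A_z$ is strictly simple.

Countably many such neighbourhoods cover $Y$, and we can make them disjoint. We
obtain for each $y\in Y$ a representative $S_y$ and an isomorphism
$\iota_y\colon A_y\to S_y$, such that $S_y$ and $\tilde f(y)=\iota_y(f(y))$ are
locally constant on $Y$ for every $f\in A$.

Fix $f_0\in A$, and let $Y_{S,e}=\{y\in Y:S_y=S,\ \tilde f_0(y)=e\}$. These sets
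partition $Y$ and are clopen in $Y$. The set $W$ of all $x\in X$ at which
$\{f_0(x)\}$ is a subalgebra of $A_x$ is clopen in $X$ and contains
$X\setminus Y$. If $\{e\}$ is not a subalgebra of $S$, then $Y_{S,e}$ is a closed
subset of the compact set $X\setminus W\subseteq Y$. So the family is admissible.

For $f\in A$, the set $\eq{f\ne f_0}$ is a compact subset of $Y$. Hence
$f\mapsto\tilde f$ embeds $A$ in the stated product. Any element $g$ of the
product differs from $\tilde f_0$ only on a compact open subset of $Y$, and
agrees near each point of that set with some $\tilde f$. By compactness and
patching, $g$ is in the image. \qed
\end{proof}

We regard an $r$-tuple of generalized Boolean algebras as an $r$-sorted
structure, with $0,\cup,\cap,\setminus$ on each sort and nothing connecting
different sorts.

\begin{lemma}\label{lem:gba}
For each fixed $r$, the theory of $r$-tuples of generalized Boolean algebras
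reduces to $\Th(\BA)$ in polynomial time.
\end{lemma}

\begin{proof}
We use the usual back-and-forth relations between elements $a,b$ of possibly
different generalized Boolean algebras. Put $a\sim_0b$ if both are zero or both
are nonzero. Put $a\sim_{m+1}b$ if for each $a'\le a$ there is $b'\le b$ with
$a'\sim_mb'$ and $a\setminus a'\sim_mb\setminus b'$, and the same holds with $a$
and $b$ exchanged. By induction, $\sim_m$ is an equivalence relation with
finitely many classes, it is refined by $\sim_{m+1}$, and it is preserved by
disjoint unions. It depends only on the algebras below $a$ and $b$.

Let $\varphi=Q_1x_1\cdots Q_nx_n\,\theta$ be a prenex sentence with $n\ge2$. Call
a finite or infinite chain $u_0\le u_1\le\cdots$ \emph{regular} if all
differences $u_j\setminus u_i$ with $i<j$ are $\sim_n$-equivalent. Given one
chain for each sort, let $\varphi^u$ be obtained from $\varphi$ by bounding the
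$i$-th quantifier by the element $u_i$ of the chain for the sort of $x_i$.

We claim that $\varphi$ and $\varphi^u$ have the same truth value if each chain
is infinite, regular and cofinal in its sort. Consider one sort first. We match
an unrestricted play $a_1,a_2,\dots$ with a play $b_1,b_2,\dots$ in which
$b_i\le u_i$. After $i$ rounds we maintain the following invariant. For some $j$,
we have $a_1,\dots,a_i\le u_j$, and each cell of the partition of $u_j$ by
$a_1,\dots,a_i$ is $\sim_{n-i}$-equivalent to the corresponding cell of the
partition of $u_i$ by $b_1,\dots,b_i$. Empty cells are included. Initially this
holds with $j=0$.

Suppose that $a_{i+1}$ or $b_{i+1}$ is given, where $i<n$. Choose $j'>j$, with
$a_{i+1}\le u_{j'}$ in the first case. Replacing $u_j$ by $u_{j'}$ and $u_i$ by
$u_{i+1}$ changes only the cell outside all chosen elements. It gains
$u_{j'}\setminus u_j$ on one side and $u_{i+1}\setminus u_i$ on the other. By
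regularity, corresponding cells are still $\sim_{n-i}$-equivalent. We can now
answer the move cell by cell and restore the invariant. After $n$ rounds the same
cells are empty on both sides, so the two plays satisfy the same quantifier-free
formulas. With several sorts we keep the invariant for each sort separately, and
treat a round of another sort as one in which both sides choose $0$. This proves
the claim.

Let $\varphi'$ be the sentence about Boolean algebras which says that $\varphi^u$
holds for every choice of $r$ regular chains $u_0\le\dots\le u_n$. All sorts are
now read in the one algebra. By Lemma~\ref{lem:short}, applied to the recursion
for $\sim_n$, we can write $\varphi'$ in polynomial time. We show that $\varphi$
is valid iff $\varphi'\in\Th(\BA)$.

Suppose $\varphi$ fails in a tuple $(G_1,\dots,G_r)$, which we may take to be
countable. Each $G_l$ has an infinite cofinal chain, possibly with repetitions.
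By Ramsey's theorem it has a regular infinite subsequence, which is still
cofinal. By the claim, $\varphi^u$ fails. This sentence only concerns the Boolean
algebra below $u_n$ in each sort. So $\varphi'$ fails in the product of these $r$
algebras and the two-element algebra.

Conversely, suppose $\varphi'$ fails in a Boolean algebra $B$ for some $r$
chains. For each chain put $d=u_1\setminus u_0$. Form the generalized Boolean
algebra of finitely supported elements in the product of the algebra below $u_n$
and infinitely many copies of the algebra below $d$. Extend the chain by adding
one copy of $d$ at each step. The union of two disjoint elements that are
$\sim_n$-equivalent to $d$ is equivalent to $u_2\setminus u_0$, and hence to $d$.
So the extended chain is regular, and it is clearly cofinal. In the resulting
$r$-tuple $\varphi^u$ still fails, and by the claim so does $\varphi$. \qed
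\end{proof}

\begin{theorem}\label{thm:easy}
If all simple members of $\VV$ are strictly simple, then $\Th(\VV)$ and
$\Th(\BA)$ are equivalent under polynomial-time many-one reductions.
\end{theorem}

\begin{proof}
Represent $g\in S[Y,e]$ by the pairwise disjoint sets $g^{-1}(s)\in K(Y)$ for
$s\ne e$. For $z\in K(Y)$ and $s\in S$, the statement that $g$ takes the value
$s$ throughout $z$ is first-order. For $s=e$ it says that $z$ is disjoint from
all the representing sets. For an operation symbol $o$, we have
$o(g_1,\dots,g_m)=g$ iff there is no nonzero $z$ on which $g_1,\dots,g_m,g$ take
constant values that violate the table of $o$ in $S$. Hence
$\prod S[Y_{S,e},e]$ is uniformly interpretable in the tuple of algebras
$K(Y_{S,e})$. Admissibility is first-order too, since it says that certain sorts
have a top. By Lemma~\ref{lem:rep} and the L\"owenheim--Skolem theorem, a
sentence holds in $\VV$ iff its translation holds in all admissible tuples.
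Lemma~\ref{lem:gba} now reduces $\Th(\VV)$ to $\Th(\BA)$.

For the converse, Lemma~\ref{lem:clopen} defines a Boolean algebra from any two
distinct elements $p,q$ of any member of $\VV$. Every Boolean algebra $\Clop(X)$
arises in this way: take the algebra of continuous maps from $X$ to a simple
member of $\VV$, and two distinct constant maps. So a sentence is in $\Th(\BA)$
iff $\VV$ satisfies its relativization to $(D,\preceq)$ for all $p\neq q$. \qed
\end{proof}

\begin{theorem}\label{thm:tri}
Let $\VV$ be a nontrivial finitely generated congruence distributive variety of
finite signature.
\begin{enumerate}
\item If $\VV$ is a discriminator variety and all its simple members are strictly
simple, then $\Th(\VV)$ is polynomial-time equivalent to $\Th(\BA)$. In
particular it is decidable in exponential space.
\item If $\VV$ is any other discriminator variety, then $\Th(\VV)$ is
\TOWER-complete.
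\item If $\VV$ is not a discriminator variety, then $\Th(\VV)$ is undecidable.
\end{enumerate}
\end{theorem}

\begin{proof}
The first case follows from Theorem~\ref{thm:easy} and \cite{kozen}, and the
second is Theorem~\ref{thm:disclower}. The third is due to Burris and McKenzie
\cite{bm}. They show that a decidable locally finite congruence modular variety
of finite signature is the varietal product of a discriminator variety and an
affine variety. A congruence distributive affine variety is trivial. \qed
\end{proof}

\begin{corollary}
Let $m\ge2$. The theory of rings with identity that satisfy $x^m=x$ is
polynomial-time equivalent to $\Th(\BA)$ if every prime power $q$ with
$(q-1)\mid(m-1)$ is a prime. Otherwise it is \TOWER-complete.
\end{corollary}

\begin{proof}
By Jacobson's theorem, the subdirectly irreducible members are the finite fields
of order $q$ with $(q-1)\mid(m-1)$. There are finitely many, and
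$z+(x-z)(x-y)^{m-1}$ is a discriminator term for all of them. A finite field is
strictly simple iff it is a prime field. \qed
\end{proof}

Thus $m=2,3,5,6$ fall on the elementary side, and $m=4,7,8,9$ do not.
Theorem~\ref{thm:disclower} also applies to the variety generated by a finite
MV-chain with at least three elements, and to the variety generated by a finite
simple monadic algebra with at least two atoms. These are discriminator
varieties, and in both cases $\{0,1\}$ is a proper subalgebra of the generator.

\section{Conclusions and Open Problems}

One distinguished ideal is enough to raise the theory of Boolean algebras from
exponential space to a tower of linear height. Among finitely generated
discriminator varieties the same jump occurs exactly when one simple algebra sits
properly inside another, and no intermediate complexity appears.

Our bounds fix the height of the tower only up to a constant factor, and it would
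be interesting to know the exact height for sentences with a given number of
quantifier alternations. It is also natural to ask how far the trichotomy
extends. By \cite{bm}, the step from congruence distributive to congruence
modular varieties leads to the complexity of decidable theories of modules over
finite rings. Finally, our upper bounds use a bound on the size of the stalks, so
they leave open the complexity of decidable discriminator varieties that are
locally finite but not finitely generated.

\begin{thebibliography}{99}

\bibitem{alm} A.~Achilleos, M.~Lampis, and V.~Mitsou. Parameterized modal
satisfiability. \emph{Algorithmica}, 64(1):38--55, 2012.

\bibitem{ak} R.~F. Arens and I.~Kaplansky. Topological representation of
algebras. \emph{Trans. Amer. Math. Soc.}, 63:457--481, 1948.

\bibitem{bgg} E.~B\"orger, E.~Gr\"adel, and Y.~Gurevich. \emph{The Classical
Decision Problem}. Springer, 1997.

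\bibitem{bm} S.~Burris and R.~McKenzie. Decidability and Boolean
representations. \emph{Mem. Amer. Math. Soc.}, 32(246), 1981.

\bibitem{bs} S.~Burris and H.~P. Sankappanavar. \emph{A Course in Universal
Algebra}. Springer, 1981.

\bibitem{bw} S.~Burris and H.~Werner. Sheaf constructions and their elementary
properties. \emph{Trans. Amer. Math. Soc.}, 248(2):269--309, 1979.

\bibitem{comer} S.~D. Comer. Elementary properties of structures of sections.
\emph{Bol. Soc. Mat. Mexicana}, 19:78--85, 1974.

\bibitem{ch} K.~J. Compton and C.~W. Henson. A uniform method for proving lower
bounds on the computational complexity of logical theories. \emph{Ann. Pure Appl.
Logic}, 48:1--79, 1990.

\bibitem{ershov} Yu.~L. Ershov. Decidability of the elementary theory of
relatively complemented distributive lattices and of the theory of filters (in
Russian). \emph{Algebra i Logika}, 3(3):17--38, 1964.

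\bibitem{fr} J.~Ferrante and C.~W. Rackoff. \emph{The Computational Complexity of
Logical Theories}. Lecture Notes in Mathematics 718. Springer, 1979.

\bibitem{fz} J.~Flum and M.~Ziegler. \emph{Topological Model Theory}. Lecture
Notes in Mathematics 769. Springer, 1980.

\bibitem{fg} M.~Frick and M.~Grohe. The complexity of first-order and monadic
second-order logic revisited. \emph{Ann. Pure Appl. Logic}, 130:3--31, 2004.

\bibitem{kozen} D.~Kozen. Complexity of Boolean algebras. \emph{Theoret. Comput.
Sci.}, 10:221--247, 1980.

\bibitem{mv} R.~McKenzie and M.~Valeriote. \emph{The Structure of Decidable
Locally Finite Varieties}. Birkh\"auser, 1989.

\bibitem{palchunov} D.~E. Pal'chunov. Countably-categorical Boolean algebras with
distinguished ideals. \emph{Studia Logica}, 46:121--135, 1987.

\bibitem{pierce} R.~S. Pierce. Compact zero-dimensional metric spaces of finite
type. \emph{Mem. Amer. Math. Soc.}, 130, 1972.

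\bibitem{rabin} M.~O. Rabin. Decidability of second-order theories and automata
on infinite trees. \emph{Trans. Amer. Math. Soc.}, 141:1--35, 1969.

\bibitem{rubin} M.~Rubin. The theory of Boolean algebras with a distinguished
subalgebra is undecidable. \emph{Ann. Sci. Univ. Clermont Math.},
60(13):129--134, 1976.

\bibitem{schmitz} S.~Schmitz. Complexity hierarchies beyond elementary.
\emph{ACM Trans. Comput. Theory}, 8(1), Article 3, 2016.

\bibitem{tarski} A.~Tarski. Arithmetical classes and types of Boolean algebras.
\emph{Bull. Amer. Math. Soc.}, 55:64, 1949.

\bibitem{touraille} A.~Touraille. Th\'eories d'alg\`ebres de Boole munies
d'id\'eaux distingu\'es, I and II. \emph{J. Symbolic Logic}, 52, 1987, and 55,
1990.

\end{thebibliography}

\end{document}
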